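\documentclass[amssymb,twocolumn,amsmath]{revtex4-1}
\usepackage{amsfonts,amssymb}
\usepackage{times}
\begin{document}

\title{Converse Fluctuation Relation for Heat Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the converse of the fluctuation relation for heat engines (FRHE):
every joint distribution of heat and work that obeys it is reproduced, to any
accuracy, by an engine with three states. For engines with two states we derive
an additional inequality. It is sharp at Carnot efficiency, where it restricts
fluctuation-free work to integer multiples of $(T_{\rm h}-T_{\rm c})\ln 2$.
\end{abstract}

\maketitle

Carnot's bound on efficiency has an exact counterpart, the fluctuation relation
for heat engines (FRHE) found by Sinitsyn \cite{sinitsyn},
\begin{equation}
\langle e^{-\sigma}\rangle=1,\qquad
\sigma=\frac{\eta_{\rm C}Q_{\rm h}-W}{T_{\rm c}}.
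\label{frhe}
\end{equation}
Here $W$ is the work delivered in one cycle, $Q_{\rm h}$ is the heat taken from
the hot bath, $T_{\rm h}>T_{\rm c}$ are the bath temperatures,
$\eta_{\rm C}=1-T_{\rm c}/T_{\rm h}$, and $k_{\rm B}=1$. Carnot's bound is the
consequence $\langle\sigma\rangle\ge0$.

The FRHE has since been extended to periodic steady states \cite{lahiri} and to
quantum engines \cite{campisi,cpf}. Further restrictions on fluctuations are
known for special modes of operation. Steady-state engines obey a trade-off
between power, efficiency and constancy \cite{pietzonka}, which cyclic engines
can evade \cite{holubec}. Fluctuations in quasistatic Carnot cycles have been
calculated \cite{ito,denzler}, and finite-time driving of a two-level system in
one bath has been shown to produce nonzero work variance \cite{quadeer}.

These results do not say which distributions of $Q_{\rm h}$ and $W$ are actually
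possible. The closest answer is due to Alhambra {\it et al.} \cite{alhambra},
who showed that an identity of the Jarzynski type \cite{jarzynski} is necessary
and sufficient for thermal operations with one bath. Their construction permutes
the microstates of an infinite bath. Reversible engines with deterministic work
have been designed with similarly general operations \cite{bera}. An engine in
the sense of Ref.~\cite{sinitsyn} can only move its own levels and barriers, and
for control of this kind we know only of special constructions, such as the
two-point work distributions of Ref.~\cite{cavina}. In this article we determine
all distributions that such engines can attain. We show that three states
suffice, and we find a new constraint that holds with two.

It is convenient to use the variables
\begin{equation}
X=\frac{Q_{\rm h}}{T_{\rm h}},\qquad Y=\frac{Q_{\rm h}-W}{T_{\rm c}},
\qquad \sigma=Y-X.
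\end{equation}
The converse FRHE states that {\it for every $N\ge3$, a joint distribution of
$Q_{\rm h}$ and $W$ is attainable by engines with $N$ states if and only if}
\begin{equation}
\langle e^{-\sigma}\rangle\le1.
\label{conv}
\end{equation}
Strict inequality arises only as a limit of protocols that each obey
(\ref{frhe}), as in absolutely irreversible processes \cite{murashita}. It
follows that a three-state classical engine can imitate the heat and work
statistics of any engine, classical or quantum, that obeys (\ref{frhe}). It also
follows that, for a continuous function $f(Q_{\rm h},W)$ of at most polynomial
growth, {\it the inequality $\langle f\rangle\ge0$ holds for all engines if and
only if}
\begin{equation}
f\ge\Lambda\,(1-e^{-\sigma})
\label{dual}
\end{equation}
{\it everywhere, for some constant $\Lambda\ge0$.} Carnot's bound is the case
$f=\sigma$, $\Lambda=1$.

For $N=2$ the FRHE can be strengthened. A two-state distribution with
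probabilities $p$ and $q=1-p$ has entropy and entropy variance
\begin{equation}
S=-p\ln p-q\ln q,\qquad V=pq\ln^2(q/p).
\end{equation}
We regard $V$ as a function of $S\in[0,\ln2]$ and define
\begin{equation}
\varphi(\xi)=\min\{V(\xi),V(\ln2-\xi)\},\qquad 0\le\xi\le\ln2,
\label{phi}
\end{equation}
extended to all real $\xi$ with period $\ln2$. This function vanishes only at
multiples of $\ln2$, and its maximum is about $0.43$. Our second result is that
{\it every two-state engine satisfies}
\begin{equation}
{\rm Var}\,X\ \ge\ \varphi-12\sqrt{\varphi\,\langle\sigma\rangle},
\qquad \varphi=\varphi(\langle X\rangle).
\label{two}
\end{equation}
Equivalently, whenever ${\rm Var}\,X<\varphi$, Carnot's bound improves to
\begin{equation}
\langle W\rangle\le\eta_{\rm C}\langle Q_{\rm h}\rangle
-T_{\rm c}\,\frac{(\varphi-{\rm Var}\,X)^2}{144\,\varphi}.
\end{equation}
At Carnot efficiency the bound is sharp: every mean and variance with
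${\rm Var}\,X\ge\varphi(\langle X\rangle)$ is attainable. The square root in
(\ref{two}) is also of the right order, since the number $12$ cannot be replaced
by one smaller than $\sqrt8$.

These statements refer to the protocols of Ref.~\cite{sinitsyn}. The engine
starts in the Gibbs state at $T_{\rm c}$, it is disconnected from the hot bath
at the beginning and at the end, and all parameters return to their initial
values. There is no measurement or feedback. We call a distribution attainable
if it is the weak limit of distributions produced by finite-time protocols, with
convergence of the moments up to order $\nu$ whenever
$\langle|X|^\nu+|Y|^\nu\rangle$ is finite. The bound (\ref{two}) also holds in a
periodic steady state, even if both baths are always connected.

Two limiting cases illustrate the results. First, if the hot barrier in the
construction below is replaced by a cold one, then $Q_{\rm h}=0$. We find that
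three states in a single bath realize every work distribution allowed by the
Jarzynski equality for a cycle, which extends the two-point constructions of
Ref.~\cite{cavina}. Second, consider fluctuation-free operation at Carnot
efficiency, $X=Y=\xi$. The FRHE allows every real $\xi$, and three states attain
all of them. By (\ref{two}), two states attain only
\begin{equation}
W=n\,(T_{\rm h}-T_{\rm c})\ln2,\qquad n=0,\pm1,\pm2,\ldots
\end{equation}
Thus three is the smallest number of states for which the converse FRHE holds.

Our derivations use the Markov model of Ref.~\cite{sinitsyn}. States with
energies $E_i$ are joined by barriers, each attached to one bath. A barrier at
temperature $T$ gives the rate $k_{ij}=g_{ij}e^{E_i/T}$ for the jump $i\to j$,
where $g_{ij}=g_{ji}\ge0$, and this jump takes the heat $E_j-E_i$ from that
bath. Two states may be joined by both a hot and a cold barrier. The parameters
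are bounded, piecewise continuous functions of time. If $Q_{\rm c}$ is the heat
given to the cold bath and $\Delta E$ is the change of the engine's energy, the
first law reads
\begin{equation}
Y=(Q_{\rm c}+\Delta E)/T_{\rm c}.
\label{first}
\end{equation}

{\it To derive the converse FRHE,} we note first that (\ref{conv}) is necessary.
Every protocol obeys (\ref{frhe}) \cite{sinitsyn}, and the average of a
nonnegative continuous function is lower semicontinuous under weak convergence.

For sufficiency we use slow isothermal strokes, whose work is known to be
deterministic \cite{aberg}. In a stroke only one barrier is open. Label the
states that it joins by $n=0,1$, and let $x=(E_1-E_0)/T$. We move $x$ from $x_0$
to $x_K$ in $K$ equal steps and wait at each value. If $n_{-1}$ is the initial
state and $n_r$ is the state after the wait at $x_r$, the absorbed heat $Q$
obeys
\begin{align}
\frac QT&=\sum_{r=0}^K x_r(n_r-n_{r-1})\nonumber\\
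&=x_Kn_K-x_0n_{-1}-\sum_{r=0}^{K-1}(x_{r+1}-x_r)n_r .
\end{align}
As the waits grow, the $n_r$ with $r\ge0$ become independent, with means
$1/(1+e^{x_r})$. The last sum is bounded uniformly in $K$, its variance is
$O(1/K)$, and its mean tends to $\int_{x_0}^{x_K}dx/(1+e^x)$. Hence, with
convergence of all moments,
\begin{equation}
Q/T\to\ln\pi_{\rm in}(n_{\rm in})-\ln\pi_{\rm out}(n_{\rm out}).
\label{stroke}
\end{equation}
Here $\pi_{\rm in}$ and $\pi_{\rm out}$ are the Gibbs weights of the pair at the
two ends of the stroke, and we may choose them freely. The final state
$n_{\rm out}$ is drawn from $\pi_{\rm out}$ independently of the past. The
initial state need not be in equilibrium. If the engine is outside the pair,
nothing happens. Between strokes we reset the energies with all barriers closed,
which exchanges no heat.

Take three states $A$, $B$, $C$, with a hot barrier between $A$ and $B$ and a
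cold barrier between $B$ and $C$. The state $B$ serves as temporary storage,
like the hidden states of Ref.~\cite{owen}. Choose positive numbers $u_l$ and
$v_l$, $l=1,\ldots,M$, with
\begin{equation}
\sum_{l=1}^Mu_l=1,\qquad v_0\equiv1-\sum_{l=1}^Mv_l\ge0,
\label{norm}
\end{equation}
and set $\bar u_l=\sum_{l'>l}u_{l'}$ and $\bar v_l=v_0+\dots+v_l$. Starting in
$A$, we perform $M$ rounds. Round $l$ consists of a hot stroke and then a cold
stroke, with weights
\begin{equation}
\begin{aligned}
(A,B):&\quad(1,0)\ \to\ (\bar u_l,u_l)/\bar u_{l-1},\\
(B,C):&\quad(v_l,\bar v_{l-1})/\bar v_l\ \to\ (0,1).
\end{aligned}
\label{round}
\end{equation}
Zero weights will be regularized below. The engine leaves $A$ in round $l$ with
probability $u_l$. It moves to $C$ in the same round and stays there. On this
trajectory the terms (\ref{stroke}) telescope:
\begin{equation}
\begin{aligned}
\frac{Q_{\rm h}}{T_{\rm h}}&=-\sum_{l'<l}\ln\frac{\bar u_{l'}}{\bar u_{l'-1}}
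-\ln\frac{u_l}{\bar u_{l-1}}=-\ln u_l,\\
\frac{Q_{\rm c}}{T_{\rm c}}&=-\ln\frac{v_l}{\bar v_l}
-\sum_{l'>l}\ln\frac{\bar v_{l'-1}}{\bar v_{l'}}=-\ln v_l .
\end{aligned}
\end{equation}

We precede these rounds by their mirror image, in which $A$ and $C$, and hence
the two baths, exchange roles. In the mirror image we use $L$ rounds and set all
$u_l$ and $v_l$ equal to $1/L$. It carries the engine from $C$ to $A$ with
$Q_{\rm h}/T_{\rm h}=Q_{\rm c}/T_{\rm c}=-\ln L$ on every trajectory. The whole
cycle therefore starts and ends in $C$, and by (\ref{first}) it yields
\begin{equation}
(X,Y)=\big(-\ln Lu_l,\,-\ln Lv_l\big)
\label{lottery}
\end{equation}
with probability $u_l$.

To regularize the cycle, replace every zero weight by $e^{-\Delta}$ and
renormalize. Take $E_C=0$ and $E_A=E_B=T_{\rm c}\Delta$ at the beginning and at
the end. A cold barrier between $A$ and $C$, closed during the strokes, allows
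equilibration before the cycle. The engine starts outside $C$, or ends a stroke
in a state whose weight was zero, with probability $O(e^{-\Delta})$. In that
event $X$ and $Y$ are $O(\Delta)$ by (\ref{stroke}). Otherwise they differ from
(\ref{lottery}) by $O(e^{-\Delta})$. So (\ref{lottery}) is attained, with all
moments, as $\Delta\to\infty$. Any further states are kept disconnected at
energy $T_{\rm c}\Delta$.

Now let the target distribution have finitely many outcomes $(X_i,Y_i)$, with
probabilities $\mu_i>0$ and $\langle e^{-\sigma}\rangle<1$. We assign to outcome
$i$ a number $M_i$ of identical rounds, with
\begin{equation}
M_i=\lceil L\mu_ie^{X_i}\rceil,\qquad u_l=\frac{\mu_i}{M_i},\qquad
v_l=\frac{e^{-Y_i}}{L}.
\end{equation}
The rounds play the part of the bath microstates counted in
Ref.~\cite{alhambra}. The $u_l$ sum to one, and as $L\to\infty$,
\begin{equation}
\sum_{l=1}^M v_l=\sum_i\frac{M_i}{L}e^{-Y_i}\ \to\
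\sum_i\mu_ie^{X_i-Y_i}=\langle e^{-\sigma}\rangle .
\end{equation}
Thus (\ref{norm}) holds for large $L$. By (\ref{lottery}), with probability
$\mu_i$ we obtain $Y=Y_i$ and $X=\ln(M_i/L\mu_i)$, which tends to $X_i$.

Finally, take any distribution that obeys (\ref{conv}). Inside the square
$|X|,|Y|\le R$, round $X$ down and $Y$ up to multiples of $1/R$. Replace the
outcomes outside the square, of total probability $\kappa$, by $(0,0)$. Then add
$\kappa+1/R$ to $Y$. The new distribution has finitely many outcomes and
$\langle e^{-\sigma}\rangle\le(1+\kappa)e^{-\kappa-1/R}<1$. As $R\to\infty$ it
converges to the target, together with all moments that exist. A diagonal
sequence of protocols completes the derivation of (\ref{conv}).

To obtain (\ref{dual}), put $\psi=1-e^{-\sigma}$ and suppose that
$\langle f\rangle\ge0$ for all engines. One-point distributions give $f\ge0$
wherever $\psi\ge0$. Two-point distributions with $\psi_1<0<\psi_2$ and
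$\langle\psi\rangle=0$ give $f_1/\psi_1\le f_2/\psi_2$. Hence (\ref{dual}) holds
with $\Lambda=\inf_{\psi>0}f/\psi$. Conversely, averaging (\ref{dual}) and using
(\ref{frhe}) gives $\langle f\rangle\ge0$.

{\it To derive the two-state bound,} we need a few properties of $\varphi$. Put
$y=\ln(q/p)$ and $m=q-p=\tanh(y/2)$, so that $V=pqy^2$. Differentiation gives
$dV/dS=my-2$, which decreases to $-2$ as $S$ increases to $\ln2$. So $V(S)$ is
concave, and it vanishes at both ends. On $[0,\ln2]$ the function $\varphi$ is
therefore concave and symmetric, with $\varphi(\xi)\le2\xi$. It follows that
$\varphi$ is a concave nondecreasing function of the distance to the nearest
multiple of $\ln2$, and that
\begin{equation}
|\varphi(\xi+\xi')-\varphi(\xi)|\le\varphi(\xi')\le2|\xi'|.
\label{sub}
\end{equation}
We also have
\begin{equation}
\varphi(S)\le pq\,|y|\min(|y|,3).
\label{cap}
\end{equation}
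For $|y|\le3$ this is $\varphi(S)\le V$. For $y>3$ we have $q>0.95$, and so
$\varphi(S)\le2S\le2p(y+1/q)\le3pqy$. The case $y<-3$ is symmetric.

From now on $p$ is the probability of state $1$ at time $t$, and $X$ is the hot
heat absorbed up to that time, divided by $T_{\rm h}$. We assume only that
$0<p<1$ initially. Let $s$ be minus the logarithm of the probability of the
occupied state. For $\theta=0,1$ define
\begin{equation}
\begin{gathered}
Z_\theta=X-\theta s,\qquad a=\langle X|1\rangle-\langle X|0\rangle,\\
\gamma_\theta=a-\theta y,
\end{gathered}
\end{equation}
where $\langle X|n\rangle$ is the mean conditioned on the current state. Then
\begin{equation}
\langle Z_\theta\rangle=\langle X\rangle-\theta S,\qquad
{\rm Var}\,Z_\theta=U+pq\gamma_\theta^2,
\end{equation}
where $U$ is the mean conditional variance of $X$. During reversible contact
with the cold bath $\langle Z_0\rangle$ is constant, and during reversible
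contact with the hot bath $\langle Z_1\rangle$ is constant. The idea of the
proof is that passing from one of these to the other changes $\varphi$ by at
most $V$, and costs at least that much variance.

The time derivatives that we need are sums over barriers. For a given barrier,
let $\epsilon=1$ if it is hot and $\epsilon=0$ if it is cold. Let
$k_+=k_{01}$, $k_-=k_{10}$, $x=(E_1-E_0)/T$, $\delta=y-x$, and
\begin{equation}
F=qk_++pk_-,\qquad j=\frac{qk_+-pk_-}{F}=\tanh\frac\delta2 .
\end{equation}
Closed barriers are omitted. The barrier contributes $Fj$ to $\dot p$, and
$Fj\delta\ge0$ to the rate of mean entropy production $\dot\Sigma$. We will use
$2pq(k_++k_-)=F(1-mj)$, $j^2\le j\delta/2$, and
\begin{equation}
(1-mj)\,\delta\le2j\qquad\text{for }0\le\delta\le y .
\label{hyp}
\end{equation}
The last inequality follows from $m\ge j$ and $\delta\le\sinh\delta$.

A jump $0\to1$ raises $Z_\theta$ by $w=\epsilon x-\theta y$, and the opposite
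jump lowers it by $w$. Between jumps $Z_\theta$ changes at the rate
$\theta\dot p/p$ in state $1$ and $-\theta\dot p/q$ in state $0$. Its
conditional means in these states exceed its overall mean by $q\gamma_\theta$
and $-p\gamma_\theta$, respectively. With $b=\epsilon x-a$, the barrier changes
$\langle X|1\rangle$ at the rate $qk_+b/p$ and $\langle X|0\rangle$ at the rate
$-pk_-b/q$. Its contributions to the derivatives of $\langle Z_\theta\rangle$,
$U$ and ${\rm Var}\,Z_\theta$ are therefore $Fjw$, $Fb^2$ and $FD$, where
\begin{equation}
D=w^2-(1-mj)\gamma_\theta w+2\theta\gamma_\theta j .
\label{D}
\end{equation}

Fix $0<\lambda<1$, and put $\alpha=1-\lambda$ and $\beta=1-\lambda/2$. Let
$\bar a$ be the point of the closed interval between $0$ and $y$ that is nearest
to $a$. We introduce
\begin{equation}
{\cal L}_\theta=\alpha\varphi(\langle Z_\theta\rangle)
-\beta pq(\bar a-\theta y)^2,\qquad
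{\cal L}=\max({\cal L}_0,{\cal L}_1),
\end{equation}
and claim that, at almost all times,
\begin{equation}
\dot{\cal L}-\dot U\le(25/\lambda+15)\,\dot\Sigma .
\label{lyap}
\end{equation}
All these functions are Lipschitz in time, and two Lipschitz functions have
equal derivatives almost everywhere on the set where they agree. We may thus
differentiate whichever branch equals ${\cal L}$. Exchanging the labels of the
states if necessary, we take $y\ge0$. In each case we bound the left side of
(\ref{lyap}) by a sum of terms $FG$, one for each barrier, and check that
$G\le(25/\lambda+15)j\delta$.

Suppose first that $a$ is not strictly between $0$ and $y$. By (\ref{sub}) and
(\ref{cap}), ${\cal L}=\alpha\varphi(\langle Z_\theta\rangle)$, with $\theta=0$
if $a\le0$ and $\theta=1$ if $a\ge y$. For $a\le0$, either $w=0$, or $w=x$ with
$0\le x\le b$, or $w=x$ with $-\delta\le x<0$. For $a\ge y$, either $w=-\delta$
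or $|w|=y\le|b|$. So $|w|\le|b|+|\delta|$, and
\begin{equation}
G=2|jw|-b^2\le j^2+2j\delta\le3j\delta .
\end{equation}

Now suppose that $0<a<y$ and ${\cal L}={\cal L}_\theta$. Then
${\cal L}=\alpha\varphi(\langle Z_\theta\rangle)-\beta({\rm Var}\,Z_\theta-U)$,
and we can take
\begin{equation}
G=2|jw|-\beta D-\lambda b^2/2 .
\label{G}
\end{equation}
Put $h=|\gamma_\theta|$, so that $0<h<y$. There are three cases.

(i) If $\epsilon=\theta=0$, then $w=D=0$ and $G\le0$.

(ii) If $\epsilon=\theta=1$, then $w=-\delta$, $b=h-\delta$, and
\[
D=\delta^2-(1-mj)h\delta-2hj .
\]
For $\delta\le0$ we have $D\ge0$. For $\delta\ge h$ we have $D\ge-2j\delta$. For
$0<\delta<h$, (\ref{hyp}) gives $D\ge-4hj=-4j(\delta+b)$. In all three ranges,
\[
G\le6j\delta+4|jb|-\lambda b^2/2\le(6+4/\lambda)j\delta .
\]

(iii) Let $\epsilon\ne\theta$. If $\epsilon=1$ and $x\le0$, then $D\ge0$ and
$|w|\le\delta$, so $G\le2j\delta$. Otherwise put $\omega=|w|$, which equals $y$
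for the cold barrier and $x$ for the hot one. Then $|b|=|\omega-h|$ and
\[
D=\omega^2-(1-mj)h\omega-2\theta hj .
\]
The condition ${\cal L}_\theta\ge{\cal L}_{1-\theta}$ and (\ref{sub}) give
$\beta pq\,y(2h-y)\le\alpha\varphi(S)$. By (\ref{cap}),
\begin{equation}
2\beta h\le\beta y+\alpha\min(y,3).
\label{active}
\end{equation}

For $j\ge0$ we use the consequence $h\le\rho y$, where
$\rho=(\alpha+\beta)/(2\beta)<1$. For the cold barrier this gives
\[
D\ge(1-\rho)\omega^2-2j\omega .
\]
The same bound holds for the hot barrier, because there $y=\omega+\delta$ and
(\ref{hyp}) gives $(1-mj)h\le\rho\omega+2j$. Since $\beta(1-\rho)=\lambda/4$,
\[
G\le4j\omega-\lambda\omega^2/4\le16j^2/\lambda\le8j\delta/\lambda .
\]

For $j<0$ we have $\omega\ge y$, so (\ref{active}) holds with $\omega$ in place
of $y$. Consequently,
\begin{align*}
\beta D&\ge\beta\omega^2
-\tfrac12(1+|j|)\,\omega\,[\beta\omega+\alpha\min(\omega,3)]\\
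&\ge(1-|j|)\lambda\omega^2/4-3|j|\omega ,
\end{align*}
and therefore
\[
G\le5|j|\omega-(1-|j|)\lambda\omega^2/4-\lambda b^2/2 .
\]
If $|j|\le1/2$, then
$G\le5|j|\omega-\lambda\omega^2/8\le50j^2/\lambda\le25j\delta/\lambda$. If
$|j|>1/2$, then $|\delta|>1$. Moreover, (\ref{active}) gives $2h\le\omega+3$,
and hence $\omega\le2|b|+3$. Thus
\[
G\le10|jb|-\lambda b^2/2+15|j|\le(25/\lambda+15)j\delta .
\]
This proves (\ref{lyap}).

Initially $X=a=U=0$, so ${\cal L}=0$. At the end of the cycle,
${\cal L}\ge{\cal L}_0\ge\alpha\varphi(\langle X\rangle)-pqa^2$. Integrating
(\ref{lyap}), we find
\begin{equation}
(1-\lambda)\,\varphi(\langle X\rangle)\le
{\rm Var}\,X+(25/\lambda+15)\,\Sigma .
\label{int}
\end{equation}
By (\ref{first}), $\langle\sigma\rangle-\Sigma
=\langle\Delta E\rangle/T_{\rm c}-\Delta S$, where $\Delta S$ is the change of
$S$ over the cycle. In a periodic state this vanishes. For a Gibbs initial state
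it equals the relative entropy of the final distribution with respect to the
initial one. In both cases $\Sigma\le\langle\sigma\rangle$.

If $144\langle\sigma\rangle\ge\varphi$, then (\ref{two}) is trivial. Otherwise
we take $\lambda=5\sqrt{\langle\sigma\rangle/\varphi}$ in (\ref{int}), or let
$\lambda\to0$ if $\langle\sigma\rangle=0$. This gives
\[
\varphi-{\rm Var}\,X\le10\sqrt{\varphi\langle\sigma\rangle}
+15\langle\sigma\rangle\le12\sqrt{\varphi\langle\sigma\rangle},
\]
which is (\ref{two}).

It remains to check sharpness, for which we regularize zero weights as before. A
hot stroke $(1,0)\to(q,p)$ followed by a cold stroke back is a Carnot cycle. By
(\ref{stroke}) it has $X=Y=s$, with mean $S$ and variance $V$, as expected from
Refs.~\cite{ito,denzler}. Exchanging the baths reverses the sign of $X$ and $Y$.
For $p=1/2$ these cycles shift $X$ by $\pm\ln2$ without fluctuations. Several
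such shifts and one cycle with a suitable $p$ therefore give any mean $\xi$ with
variance $\varphi(\xi)$ and $\sigma=0$. Pairs of opposite cycles add any further
variance without changing the mean.

Next choose $p<1/2$ with $\varphi(S)=V>0$. After a cold stroke $(1,0)\to(q,p)$,
return by a hot stroke that starts at $x=y-\delta$, with $\delta>0$ small.
Equation (\ref{stroke}) gives
$\langle\sigma\rangle=pq\delta^2/2+O(\delta^3)$,
$\langle X\rangle=-S-\langle\sigma\rangle$, and ${\rm Var}\,X=pq(y-\delta)^2$.
Hence
\begin{equation}
{\rm Var}\,X=\varphi-\sqrt{8\varphi\langle\sigma\rangle}
+O(\langle\sigma\rangle),
\end{equation}
so the best constant in (\ref{two}) lies between $\sqrt8$ and $12$.

{\it In conclusion,} the FRHE is the only universal restriction on the joint
distribution of heat and work in a cycle of an engine with three or more states.
Any further bound must use additional information, such as the duration of the
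cycle or a symmetry of the protocol. Our construction is slow and says nothing
about power. Two-state engines obey one more law, valid at any driving speed,
whose reversible limit is a sharp lower bound on the heat variance, periodic in
the mean heat. We have not determined the best constant away from that limit,
nor the full set of distributions that two states can attain.

\begin{thebibliography}{99}
\bibitem{sinitsyn} N.~A. Sinitsyn, J. Phys. A {\bf 44}, 405001 (2011);
arXiv:1111.7014.
\bibitem{lahiri} S. Lahiri, S. Rana, and A.~M. Jayannavar, J. Phys. A {\bf 45},
465001 (2012).
\bibitem{campisi} M. Campisi, J. Phys. A {\bf 47}, 245001 (2014).
\bibitem{cpf} M. Campisi, J. Pekola, and R. Fazio, New J. Phys. {\bf 17}, 035012
(2015).
\bibitem{pietzonka} P. Pietzonka and U. Seifert, Phys. Rev. Lett. {\bf 120},
190602 (2018).
\bibitem{holubec} V. Holubec and A. Ryabov, Phys. Rev. Lett. {\bf 121}, 120601
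(2018).
\bibitem{ito} K. Ito {\it et al.}, arXiv:1910.08096.
\bibitem{denzler} T. Denzler and E. Lutz, arXiv:2007.01034.
\bibitem{quadeer} M. Quadeer, K. Korzekwa, and M. Tomamichel, arXiv:2101.01330.
\bibitem{alhambra} \'A.~M. Alhambra, L. Masanes, J. Oppenheim, and C. Perry,
Phys. Rev. X {\bf 6}, 041017 (2016).
\bibitem{jarzynski} C. Jarzynski, Phys. Rev. Lett. {\bf 78}, 2690 (1997).
\bibitem{bera} M.~L. Bera, M. Lewenstein, and M.~N. Bera, arXiv:1911.07003.
\bibitem{cavina} V. Cavina, A. Mari, and V. Giovannetti, Sci. Rep. {\bf 6},
29282 (2016).
\bibitem{murashita} Y. Murashita, K. Funo, and M. Ueda, Phys. Rev. E {\bf 90},
042110 (2014).
\bibitem{aberg} J. {\AA}berg, Nat. Commun. {\bf 4}, 1925 (2013).
\bibitem{owen} J.~A. Owen, A. Kolchinsky, and D.~H. Wolpert, New J. Phys.
{\bf 21}, 013022 (2019).
\end{thebibliography}

\end{document}
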